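# A short proof of $S$-arithmetic quantitative nondivergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the quantitative nondivergence theorem of Kleinbock and Tomanov. It uses no covering theorem, no induction on the dimension and no reduction theory. It also gives a stronger statement: the Besicovitch hypothesis is removed, the ball $3^mB$ is replaced by $2B$, and the constant is linear in the dimension $m$ instead of exponential. We include short deductions of the applications to polynomial trajectories and to strong extremality.

## 0. Introduction

**0.1.** Margulis [M] proved that a unipotent orbit in the space of lattices cannot tend to infinity, and Dani [D] showed that it spends most of its time in a compact set. Kleinbock and Margulis [KM] turned these facts into an explicit estimate, valid for a wide class of maps, and used it to settle conjectures of Baker and Sprindžuk. The estimate was extended to Federer measures in [KLW], and to products of real and $p$-adic groups by Kleinbock and Tomanov [KT]. See [BK] for a survey. Our purpose is to give a simpler proof of the main estimate of [KT], its Theorem 8.3.

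We need some notation. Let $S$ be a finite set of places of $\mathbb Q$ containing $\infty$, let $\mathbb Q_S=\prod_{v\in S}\mathbb Q_v$, and let $\mathbb Z_S$ be the ring of $S$-integers. On $\mathbb Q_v^m$ and its exterior powers, $\|\cdot\|_v$ is the Euclidean norm if $v=\infty$ and the maximum norm otherwise. Put
$$c(\mathbf x)=\prod_{v\in S}\|\mathbf x^{(v)}\|_v,\qquad \delta(\Lambda)=\inf\{c(\mathbf x):\mathbf x\in\Lambda\smallsetminus\{0\}\}.$$
The *primitive* submodules of $\mathbb Z_S^m$ are its intersections with subspaces of $\mathbb Q^m$. We write $\operatorname{cov}$ for the covolume of a discrete module in its span (see §2.1).

Let $X$ be a separable metric space. Balls are open, and $tB=B(x,tr)$ if $B=B(x,r)$. A locally finite Borel measure $\mu$ on $X$ is *uniformly Federer*, with constant $D$, if $\mu(3B)\le D\mu(B)$ for all balls $B$ centered in $\operatorname{supp}\mu$. Let $\|f\|_{\mu,B}$ be the supremum of $|f|$ on $B\cap\operatorname{supp}\mu$. A function $f$ is *$(C,\alpha)$-good on $U$* if
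$$\mu\{x\in B:|f(x)|<\varepsilon\}\le C\left(\varepsilon/\|f\|_{\mu,B}\right)^\alpha\mu(B)$$
for all $\varepsilon>0$ and all balls $B\subset U$ centered in $\operatorname{supp}\mu$.

**Theorem.** *Let $\mu$ be a uniformly Federer measure on $X$ with constant $D$, let $B$ be a ball centered in $\operatorname{supp}\mu$, and let $h:2B\to\operatorname{GL}(m,\mathbb Q_S)$ be continuous. Let $C,\alpha,\rho>0$, and assume that for every nonzero primitive $\Delta\subset\mathbb Z_S^m$:*

(i) *$\operatorname{cov}(h(\cdot)\Delta)$ is $(C,\alpha)$-good on $2B$;*

(ii) *$\|\operatorname{cov}(h(\cdot)\Delta)\|_{\mu,B}\ge\rho^{\operatorname{rk}\Delta}$.*

*Then for $0<\varepsilon\le\rho$,*
$$\mu\{x\in B:\delta(h(x)\mathbb Z_S^m)<\varepsilon\}\le mCD^4\left(\frac\varepsilon\rho\right)^\alpha\mu(B).\tag{0.1}$$

This contains [KT, Theorem 8.3], including its constant. In that theorem $X$ is a Besicovitch space, hence separable, with a constant $N_X\ge1$. Condition (i) is imposed on $3^mB$, and (ii) is imposed with $\rho<1$ in place of the smaller number $\rho^{\operatorname{rk}\Delta}$. The conclusion has $(N_XD^2)^m$ in place of $D^4$, which is no better when $m\ge2$. When $m=1$ we have $\delta=\operatorname{cov}$, and (i) and (ii) directly give the estimate with constant $C$. The condition on the center of $B$ is implicit in [KT] and cannot be omitted (§5.1).

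**0.2.** The proofs in [KM] and [KT], and in Kleinbock's refinement [K], use induction on the length of a poset. At each step one chooses a critical radius and an extremal submodule for every point, extracts a Besicovitch subcover, and starts again in each ball with a smaller poset. This repetition produces the factors $3^m$ and $(N_XD^2)^m$. Das, Fishman, Simmons and Urbański [DFSU] developed a variant of this argument, with a tree of balls and flags, for more general measures. De Saxcé [dS] gave a different proof for real lattices, based on Harder–Narasimhan filtrations and Grayson polygons.

From [M] and [KM] we keep the principle that a maximal flag of submodules of small covolume controls all lattice vectors, and the argument for it in §2.3 is theirs. The weights $\rho^{\operatorname{rk}\Delta}$ come from [K]. Nets at geometric scales and packing estimates for stopping balls are standard in harmonic analysis; see for example [Ch].

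What appears to be new is the choice of flags. We fix the balls in advance, independently of $h$. *Each ball inherits the longest flag carried by a ball of the previous scale containing it, and extends that flag as far as it can.* The balls at which the length first reaches $k$ then have disjoint central parts, and summing over $k$ gives (0.1). The only geometry of numbers needed is the elementary inequality (2.2).

**0.3.** The first application is [KT, Theorem 0.1].

**Theorem.** *Let $X=\prod_{v\in S}\mathbb Q_v^{d_v}$ with Haar measure $\lambda$. Let $h=(h_v):X\to\operatorname{GL}(m,\mathbb Q_S)$, where the entries of $h_v$ are polynomials on $\mathbb Q_v^{d_v}$. There is $\alpha>0$ such that for each $g\in\operatorname{GL}(m,\mathbb Q_S)$ there is $C>0$ with*
$$\lambda\{x\in B:\delta(h(x)g\mathbb Z_S^m)<\varepsilon\}\le C\varepsilon^\alpha\lambda(B)$$
*for all $\varepsilon>0$ and all balls $B$ centered at $0$.*

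**0.4.** In the second application $S$ need not contain $\infty$. Put $|q|_+=\max(|q|,1)$ and $\Pi_+(\mathbf q)=\prod_i|q_i|_+$. A vector $\mathbf y\in\mathbb Q_S^n$ is *very well multiplicatively approximable* if, for some $\varepsilon>0$, infinitely many $\tilde{\mathbf q}=(q_0,\mathbf q)\in\mathbb Z\times\mathbb Z^n$ satisfy
$$\prod_{v\in S}|q_0+\mathbf q\cdot\mathbf y^{(v)}|_v\le\Pi_+(\tilde{\mathbf q})^{-\varepsilon}\cdot\begin{cases}\Pi_+(\tilde{\mathbf q})^{-1}&\text{if }\infty\notin S,\\ \Pi_+(\mathbf q)^{-1}&\text{if }\infty\in S.\end{cases}\tag{0.2}$$
A measure is *strongly extremal* if these vectors form a null set. A $C^l$ map to $\mathbb Q_v^n$ is *nondegenerate* at a point if its partial derivatives of orders $1,\dots,l$ at that point span $\mathbb Q_v^n$. The following is [KT, Theorem 0.4].

**Theorem.** *For $v\in S$, let $\mathbf f^{(v)}$ be a $C^{l_v}$ map from an open subset of $\mathbb Q_v^{d_v}$ to $\mathbb Q_v^n$ that is nondegenerate almost everywhere. Then the image of Haar measure under $\mathbf f=(\mathbf f^{(v)})_{v\in S}$ is strongly extremal.*

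**0.5.** The whole proof of Theorem 0.1 is in §§1–2. The rest of the paper concerns applications. In §3 we discuss good functions and prove Theorem 0.3. In §4 we prove a general form of Theorem 0.4, treating the cases $\infty\in S$ and $\infty\notin S$ together. Two remarks on the hypotheses are in §5.

## 1. Chains attached to balls

**1.1.** A *chain* in a poset is a linearly ordered subset, possibly empty. Maximality of chains refers to inclusion. Let $X$, $\mu$, $D$ and $B=B(x_0,r_0)$ be as in Theorem 0.1.

**Theorem.** *Let $\mathfrak P$ be a finite poset whose chains have at most $m$ elements. For each $s\in\mathfrak P$, let $\psi_s:2B\to[0,\infty)$ be continuous and $(C,\alpha)$-good on $2B$, with $\|\psi_s\|_{\mu,B}\ge1$. Then for every $\eta>0$ there is a set $Z$ with*
$$\mu(Z)\le mCD^4\eta^\alpha\mu(B)$$
*such that for each $x\in(B\cap\operatorname{supp}\mu)\smallsetminus Z$, the poset $\mathfrak P_x=\{s:\psi_s(x)<1\}$ has a maximal chain all of whose elements satisfy $\psi_s(x)\ge\eta$.*

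**1.2. Proof.**

**Step 1. The balls.** Put $A=B\cap\operatorname{supp}\mu$ and $r_n=3^{-n}r_0$. For $n\ge0$, let $N_n$ be a maximal subset of $A$ whose points are at mutual distance at least $r_n$, with $N_0=\{x_0\}$. These sets are countable because $X$ is separable. The *balls of level $n$* are the balls $B(z,2r_n)$ with $z\in N_n$, each regarded as labelled by its center and level.

Let $x\in A$. By maximality, for every $n$ there is $z_n\in N_n$ with $\operatorname{dist}(x,z_n)<r_n$. For any such choice, we call $Q_n=B(z_n,2r_n)$, $n\geq 0$, a *sequence at $x$*. Since $2r_{n+1}+r_{n+1}+r_n=2r_n$, the triangle inequality gives
$$2B=Q_0\supset Q_1\supset Q_2\supset\cdots\ni x.\tag{1.1}$$
Taking $x$ to be its center, we see that every ball of level $n\ge1$ lies in a ball of level $n-1$, and in $2B$.

**Step 2. The chains.** Call $s$ *small on $Q$* if $\|\psi_s\|_{\mu,Q}<1$. To each of our balls $Q$ we attach a chain $F(Q)$ that is maximal among chains of elements small on $Q$. Write $\ell(Q)=\#F(Q)$.

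Nothing is small on $2B$, so we put $F(2B)=\varnothing$. If $Q$ has level $n\ge1$, let $Q^*$ be a ball of level $n-1$ containing $Q$, **chosen with $\ell(Q^*)$ as large as possible**. The elements of $F(Q^*)$ are small on $Q$. Extend $F(Q^*)$ to a maximal chain $F(Q)$ of elements small on $Q$, and call the added elements *new at $Q$*.

Two properties follow. First, by the maximality of $F(Q^*)$,
$$s\text{ new at }Q\quad\Longrightarrow\quad\|\psi_s\|_{\mu,Q^*}\ge1.\tag{1.2}$$
Second, by the choice of $Q^*$, along every sequence (1.1) we have
$$\ell(Q_n)\le\ell(Q_{n+1}^*)\le\ell(Q_{n+1}).\tag{1.3}$$

**Step 3. Disjointness.** For $1\le k\le m$, let $\mathcal Q_k$ consist of the balls $Q$ of positive level with $\ell(Q^*)<k\le\ell(Q)$. We claim that the balls $\frac14Q$, $Q\in\mathcal Q_k$, are pairwise disjoint.

Suppose that $P,Q\in\mathcal Q_k$ are distinct, with centers $y,z$ and levels $i\le j$, and that $\frac14P$ meets $\frac14Q$. Then $\operatorname{dist}(y,z)<r_i$, so $i<j$ by the separation of $N_i$. Moreover, there is a sequence at $z$ with $Q_i=P$ and $Q_j=Q$. Now (1.3) gives $k\le\ell(P)\le\ell(Q^*)<k$, a contradiction.

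A ball $Q$ belongs to exactly $\ell(Q)-\ell(Q^*)$ of the families $\mathcal Q_k$. Summing over the balls of positive level, we get
$$\sum_Q\big(\ell(Q)-\ell(Q^*)\big)\,\mu(\tfrac14Q)\le m\,\mu(2B)\le mD\,\mu(B).\tag{1.4}$$

**Step 4. The exceptional set.** Define
$$Z=\bigcup_Q\ \bigcup_{s\text{ new at }Q}\{x\in Q^*:\psi_s(x)<\eta\}.$$
If $Q=B(z,2r_n)$, then $Q^*$ has radius $6r_n$ and contains $z$. So $Q^*\subset B(z,12r_n)\subset27\cdot\frac14Q$. By (1.2) and goodness, the set indexed by $(Q,s)$ has measure at most
$$C\eta^\alpha\mu(Q^*)\le CD^3\eta^\alpha\mu(\tfrac14Q).$$
There are $\ell(Q)-\ell(Q^*)$ elements new at $Q$, so (1.4) gives the required bound on $\mu(Z)$.

Finally, let $x\in A\smallsetminus Z$ and take a sequence at $x$. Since $\mathfrak P$ is finite and the $\psi_s$ are continuous, for large $n$ the elements small on $Q_n$ are exactly those of $\mathfrak P_x$. Then $F(Q_n)$ is a maximal chain of $\mathfrak P_x$. Each of its elements $s$ is new at one of the balls $Q_n,Q_n^*,Q_n^{**},\dots$, all of which contain $x$. As $x\notin Z$, we have $\psi_s(x)\ge\eta$. ∎

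## 2. Covolumes and the proof of Theorem 0.1

**2.1.** Let $W\subset\mathbb Q^m$ be a subspace of dimension $k$, and put $\Delta_W=W\cap\mathbb Z_S^m$. As $\mathbb Z_S$ is a principal ideal domain, $\Delta_W$ has a basis $\gamma_1,\dots,\gamma_k$. Put $\mathbf w_W=\gamma_1\wedge\dots\wedge\gamma_k$. For $g\in\operatorname{GL}(m,\mathbb Q_S)$ we have
$$\operatorname{cov}(g\Delta_W)=c(g\mathbf w_W),\tag{2.1}$$
both sides being $1$ if $W=0$.

One may take (2.1) as the definition. To compare it with [KT], recall that there the span of $g\Delta_W$ gets its volume from an identification with $\mathbb Q_S^k$. The identification uses a basis $\mathbf b_1,\dots,\mathbf b_k$ that is orthonormal at $\infty$ and is part of a basis of $\mathbb Z_p^m$ at each $p\in S$. Thus $c(\mathbf b_1\wedge\dots\wedge\mathbf b_k)=1$. Let $M$ be the matrix expressing the $g\gamma_i$ in this basis. Since $\mathbb Z_S^k$ has covolume $1$ in $\mathbb Q_S^k$, both sides of (2.1) equal $c(\det M)$.

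For nonzero $a\in\mathbb Z_S$, the number $c(a)$ is the part of $|a|$ prime to $S$, so it is a positive integer. Looking at one nonzero coordinate, we also get $c(\mathbf w_W)\ge1$.

**2.2. Lemma.** *Let $V\subset\mathbb Q^m$ be a subspace, let $\gamma\in\mathbb Z_S^m\smallsetminus V$, and let $W=V+\mathbb Q\gamma$. Then for every $g\in\operatorname{GL}(m,\mathbb Q_S)$,*
$$\operatorname{cov}(g\Delta_W)\le\operatorname{cov}(g\Delta_V)\,c(g\gamma).\tag{2.2}$$

*Proof.* Since $\Delta_V$ and $\gamma$ lie in $\Delta_W$, we have $\mathbf w_V\wedge\gamma=a\mathbf w_W$ with $0\ne a\in\mathbb Z_S$. Hence $c(g\mathbf w_W)\le c(g\mathbf w_V\wedge g\gamma)$. At each place,
$$\|g\mathbf w_V\wedge g\gamma\|_v\le\|g\mathbf w_V\|_v\,\|g\gamma\|_v.$$
For finite $v$ this is the ultrametric inequality. For $v=\infty$ it holds because the volume of a parallelepiped is its base times its height. Now multiply over $v$. ∎

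**2.3. Proof of Theorem 0.1.** The set $\mathbb Z_S^m\smallsetminus\{0\}$ is an increasing union of finite sets $\Gamma$. So it suffices to prove the bound (0.1) for each of the sets
$$\{x\in B: c(h(x)\gamma)<\varepsilon\text{ for some }\gamma\in\Gamma\}.$$
Let $\mathfrak P$ be the finite poset of nonzero subspaces of $\mathbb Q^m$ spanned by subsets of $\Gamma$. Put
$$\psi_W(x)=\rho^{-\dim W}\operatorname{cov}(h(x)\Delta_W),\qquad\eta=\varepsilon/\rho\le1.$$
By (2.1), (i) and (ii), Theorem 1.1 applies. It gives a set $Z$ whose measure is at most the right side of (0.1).

Let $x\in(B\cap\operatorname{supp}\mu)\smallsetminus Z$, let $F$ be the chain provided at $x$, and let $\gamma\in\Gamma$. Let $V$ be the largest member of $F$ not containing $\gamma$, or $V=0$ if there is none. Then $\psi_V(x)\le1$.

Put $W=V+\mathbb Q\gamma\in\mathfrak P$. Each member of $F$ either lies in $V$ or contains $W$, so $F\cup\{W\}$ is a chain. Since $F$ is maximal in $\mathfrak P_x$, either $W\in F$ or $\psi_W(x)\ge1$. In both cases $\psi_W(x)\ge\eta$. By (2.2),
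$$\frac\varepsilon\rho\le\psi_W(x)\le\psi_V(x)\,\frac{c(h(x)\gamma)}\rho\le\frac{c(h(x)\gamma)}\rho.$$
Thus $c(h(x)\gamma)\ge\varepsilon$. The complement of $\operatorname{supp}\mu$ is null because $X$ is separable, so the proof is complete. ∎

## 3. Good functions and polynomial maps

**3.1.** To apply Theorem 0.1 we need a supply of good functions. The arguments in this section adapt the interpolation and Fubini arguments of [DM] and [KM, §3]. For distinct $x_0,\dots,x_k\in\mathbb Q_v$, write
$$\Phi^kf(x_0,\dots,x_k)=\sum_if(x_i)\prod_{j\ne i}(x_i-x_j)^{-1}$$
for the divided difference of order $k$.

**Lemma.** *Let $k\ge1$, and let $f$ be a continuous $\mathbb Q_v$-valued function on an open set $U\subset\mathbb Q_v$. Suppose that $0<a\le|\Phi^kf|_v\le Ka$ at all tuples of distinct points of $U$. Then $f$ is $(C,1/k)$-good on $U$ for Haar measure, with $C$ depending only on $k$ and $K$.*

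*Proof.* Normalize $\lambda$ so that the measure of a ball is its diameter. Let $J\subset U$ be a ball, and suppose that $E=\{x\in J:|f(x)|_v<\varepsilon\}$ has positive measure. Put $\sigma=\lambda(E)/3k$. Since $k$ balls of radius $\sigma$ cannot cover $E$, there are $x_0,\dots,x_k\in E$ at mutual distance at least $\sigma$. Hence $a\le(k+1)\varepsilon\sigma^{-k}$.

For $x\in J\smallsetminus\{x_1,\dots,x_k\}$, the definition of $\Phi^k$ rearranges to
$$f(x)=\sum_{i=1}^kf(x_i)\prod_{\substack{1\le j\le k\\ j\ne i}}\frac{x-x_j}{x_i-x_j}+\Phi^kf(x,x_1,\dots,x_k)\prod_{j=1}^k(x-x_j).$$
Therefore $\sup_J|f|_v\le(K+1)(k+1)\,\varepsilon\,(\lambda(J)/\sigma)^k$. Solving for $\sigma$ proves the lemma. ∎

**3.2.** By definition, the class of $(C,\alpha)$-good functions is closed under scalar multiples and under suprema of absolute values. Multiplying by a function bounded above and below by positive constants affects only $C$. If $C\ge1$, we may also increase $C$ and decrease $\alpha$. Products of spaces carry the maximum metric and the product measure.

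**Lemma.** *Let $f$ be a continuous function on $U_1\times\dots\times U_d$, bounded on balls, which is $(C,\alpha)$-good in each variable when the others are fixed. Then $f$ is $(dC,\alpha/d)$-good.*

*Proof.* Fix a ball $J=J_1\times\dots\times J_d$ centered in the support. Let $f_j(x_1,\dots,x_j)$ be the supremum of $|f|$ over $x_i\in J_i\cap\operatorname{supp}\mu_i$ for $i>j$. Then $f_0=\|f\|_{\mu,J}$ and $f_d=|f|$.

If $|f(x)|<\tau^df_0$, then $f_j<\tau f_{j-1}$ at $x$ for some $j$. As a function of $x_j$, $f_j$ is $(C,\alpha)$-good with supremum $f_{j-1}$. By Fubini's theorem, each of these $d$ events has measure at most $C\tau^\alpha\mu(J)$. ∎

In particular, if all coordinates of continuous maps $\mathbf P_v$ are $(C,\alpha)$-good and bounded on balls, then
$$(x_v)_v\longmapsto\prod_v\|\mathbf P_v(x_v)\|_v\tag{3.1}$$
is good. Its constants depend only on $C$, $\alpha$ and the numbers of places and coordinates.

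**3.3. Proof of Theorem 0.3.** We may use the maximum norm on $X$, since a change of norm only affects $C$. Haar measure is uniformly Federer.

A polynomial of degree $k\ge1$ in one variable has constant nonzero $\Phi^k$. So by Lemmas 3.1 and 3.2, polynomials of bounded degree on $\mathbb Q_v^{d_v}$ are good with uniform constants. By (2.1), the functions $\operatorname{cov}(h(\cdot)g\Delta_W)$ have the form (3.1), where the $\mathbf P_v$ are polynomial of bounded degree. This gives (i), with constants independent of $g$ and $B$.

Since $h(0)g$ is invertible, there is $\rho>0$ such that for all $W$,
$$c(h(0)g\mathbf w_W)\ge\rho^{\dim W}c(\mathbf w_W)\ge\rho^{\dim W}.$$
This gives (ii) for every ball centered at $0$. Theorem 0.1 now covers $\varepsilon\le\rho$, and taking $C\ge\rho^{-\alpha}$ covers $\varepsilon>\rho$. ∎

## 4. Strong extremality

**4.1.** In this section $S$ need not contain $\infty$. A measure is *Federer* if almost every point has a neighborhood to which its restriction is uniformly Federer. A map $(f_1,\dots,f_n)$ to $\mathbb Q_v^n$ is *good at a point* if all linear combinations of $1,f_1,\dots,f_n$ are good, with common constants, on some neighborhood of it. It is *nonplanar at a point* if $1,f_1,\dots,f_n$ are linearly independent on the intersection of each neighborhood with the support of the measure.

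The next statement is [KT, Theorem 10.4], with separability in place of the Besicovitch property.

**Theorem.** *For $v\in S$, let $\mu_v$ be a measure on a separable metric space $X_v$, and suppose that $\mu=\prod_v\mu_v$ is Federer. Let $\mathbf f^{(v)}:X_v\to\mathbb Q_v^n$ be continuous, and good and nonplanar at $\mu_v$-almost every point. Then $\mathbf f_*\mu$ is strongly extremal.*

We use the correspondence with lattices from [KM] and [KT]. By separability, it suffices to work in a small ball $B=\prod_vB_v$ around a typical point. So we may assume that $\mu$ is uniformly Federer, that $\mathbf f$ is bounded on $2B$, and that the linear combinations above are uniformly good on $2B_v$. Implied constants may depend on these data.

Put $T=S\cup\{\infty\}$, and put $\mathbf f^{(\infty)}=0$ if $\infty\notin S$. For $v\in T$, write $L_v(x,\tilde{\mathbf q})=q_0+\mathbf q\cdot\mathbf f^{(v)}(x_v)$.

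**4.2. Lemma.** *There is $\beta>0$ with the following property. Let $b_1,\dots,b_n\ge1$, let $a_p\in p^{\mathbb Z}$ for each prime $p\in S$, and let $a_\infty>0$, with $a_\infty\ge1$ if $\infty\notin S$. Put $\theta=\prod_{v\in T}a_v\prod_ib_i$. Then the set of $x\in B$ for which the system*
$$|L_v(x,\tilde{\mathbf q})|_v\le a_v\quad(v\in T),\qquad|q_i|\le b_i\quad(1\le i\le n)\tag{4.1}$$
*has a nonzero integer solution has measure $\ll\theta^\beta$.*

*Proof.* Let $u_v(x)$ be the linear map $\tilde{\mathbf q}\mapsto(L_v(x,\tilde{\mathbf q}),\mathbf q)$. Define $h(x)=(g_vu_v(x))_{v\in T}$, where
$$g_p=\operatorname{diag}(a_p,1,\dots,1),\qquad g_\infty=\operatorname{diag}(a_\infty^{-1},b_1^{-1},\dots,b_n^{-1}).$$
Since $|a_p|_p=a_p^{-1}$, a solution of (4.1) gives $\delta(h(x)\mathbb Z_T^{n+1})\le\sqrt{n+1}<n+1$.

Let $W\ne0$, and write $\mathbf w=\mathbf w_W=\sum_Iw_I\mathbf e_I$ with $I\subset\{0,\dots,n\}$. The $I$-th coordinate of $u_v(x)\mathbf w$ is $w_I$ if $0\notin I$. If $0\in I$, it is
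$$w_I+\sum_{i\notin I}\pm\, w_{(I\smallsetminus\{0\})\cup\{i\}}\,f_i^{(v)}(x_v).\tag{4.2}$$
By (3.1), condition (i) of Theorem 0.1 holds with $C,\alpha$ independent of the $a_v$ and $b_i$.

Every coordinate of $\mathbf w$ occurs as a coefficient in one of the expressions (4.2). The matrix $g_v$ multiplies the absolute values of these expressions by at least $t_v$, where $t_p=a_p^{-1}$ and $t_\infty=(a_\infty b_1\cdots b_n)^{-1}$. By nonplanarity and the equivalence of norms on $\mathbb Q_v^{n+1}$,
$$\sup_{x\in B\cap\operatorname{supp}\mu}\|g_vu_v(x)\mathbf w\|_v\gg t_v\|\mathbf w\|_v\qquad(v\in S).$$
If $\infty\notin S$, the same holds at $v=\infty$, because $u_\infty$ is the identity and $a_\infty\ge1$.

The variables $x_v$ vary independently, and $c(\mathbf w)\ge1$. Hence $\|c(h(\cdot)\mathbf w)\|_{\mu,B}\ge\kappa/\theta$ for a constant $\kappa>0$. Put $\rho=(\kappa/\theta)^{1/(n+1)}$. If $\rho\ge n+1$, then (ii) holds, and Theorem 0.1 with $\varepsilon=n+1$ gives the claim with $\beta=\alpha/(n+1)$. Otherwise $\theta\gg1$ and the claim is trivial. ∎

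**4.3. Proof of Theorem 4.1.** Fix $0<\varepsilon\le1$. Suppose that $\tilde{\mathbf q}$ solves (0.2) for $\mathbf y=\mathbf f(x)$ with $x\in B$, and that $2^{t-1}<\max_{0\le i\le n}|q_i|\le2^t$ for an integer $t\ge1$.

Round $|q_i|_+$ up to a power $b_i$ of $2$. For $v\in S$, round
$$\max\big(|L_v(x,\tilde{\mathbf q})|_v,\ 2^{-(n+2)t}\big)$$
up to a power $a_v$ of $v$, or of $2$ if $v=\infty$. If $\infty\notin S$, round $|q_0|_+$ up to a power $a_\infty$ of $2$. Then (4.1) holds. Moreover $a_p\ll1$, $a_\infty\ll2^t$ and $b_i\le2^t$, so for each $t$ only $O(t^{n+\#T})$ systems (4.1) arise.

If $|L_v(x,\tilde{\mathbf q})|_v\ge2^{-(n+2)t}$ for all $v\in S$, then (0.2) gives $\theta\ll2^{-\varepsilon t}$. Otherwise $\theta\ll2^{-(n+2)t}\,2^{(n+1)t}\le2^{-\varepsilon t}$. By Lemma 4.2, the points $x$ admitting a solution with a given $t$ form a set of measure $\ll t^{n+\#T}2^{-\varepsilon\beta t}$. This is summable in $t$. Apply the Borel–Cantelli lemma for each $\varepsilon=1,\frac12,\frac13,\dots$. ∎

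**4.4. Proof of Theorem 0.4.** By Theorem 4.1, it suffices to show that a $C^l$ map $\mathbf f$ to $\mathbb Q_v^n$ that is nondegenerate at $x_0\in\mathbb Q_v^d$ is nonplanar and good there. Nonplanarity follows by differentiating a supposed linear relation. For $v=\infty$, goodness at every point of nondegeneracy is [KM, Proposition 3.4].

Let $v=p$. Here $C^l$ means that the partial divided differences of total order at most $l$ extend continuously. This property is invariant under linear changes of variables [G].

Fix $\mathbf c\in\mathbb Q_p^n$ of norm $1$. For some $1\le k\le l$, the $k$-th derivative of $\mathbf c\cdot\mathbf f$ at $x_0$ in the direction $\mathbf u$ is a nonzero polynomial in $\mathbf u$. Perturb the standard basis to a basis of $\mathbb Z_p^d$ that avoids the zeros of this polynomial. Passing to this basis preserves distances and Haar measure.

The $k$-th divided difference of $\mathbf c\cdot\mathbf f$ in each new variable is now nonzero at $x_0$, since it equals the $k$-th derivative divided by $k!$. By continuity and the ultrametric inequality, its absolute value is constant on a small ball about $x_0$. That value is unchanged if we replace $\mathbf c\cdot\mathbf f$ by $c_0+\mathbf c'\cdot\mathbf f$, with $c_0$ arbitrary and $\mathbf c'$ near $\mathbf c$. By Lemmas 3.1 and 3.2, all these functions are good on that ball with common constants. Compactness of the unit sphere and scaling complete the proof. ∎

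## 5. More on the hypotheses

**5.1. The center of the ball.** The assumption that $B$ is centered in $\operatorname{supp}\mu$ is explicit in [KLW, Theorem 4.3] and is used in [KT, (5.11)]. Without it, no estimate of this type holds.

To see this, take $S=\{\infty\}$, $m=1$ and $X=\mathbb R$, and let $\mu$ be Lebesgue measure on $\{|x|\ge1\}$. For every $\tau>0$ the function $h(x)=|x-1|+\tau$ is $(8,1)$-good. On $B=(-1-\tau,1+\tau)$ we have $\|h\|_{\mu,B}\ge2$, yet $h<2\tau$ on a subset of measure $\mu(B)/2$.

**5.2. Other fields.** The argument of §2.3 uses arithmetic only through (2.2). It applies unchanged to any countable field $K$ and any continuous nonnegative functions $\psi_W$, indexed by the subspaces of $K^m$, that satisfy $\psi_0=1$ and $\psi_{V+K\gamma}\le\psi_V\,\psi_{K\gamma}$ for $\gamma\notin V$. If these functions are $(C,\alpha)$-good on $2B$ and $\|\psi_W\|_{\mu,B}\ge1$, then for $0<\eta\le1$,
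$$\mu\{x\in B:\psi_{K\gamma}(x)<\eta\text{ for some }\gamma\ne0\}\le mCD^4\eta^\alpha\mu(B).$$
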